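\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\N{{\mathcal N}}
\def\L{\Lambda}
\def\l{\lambda}
\def\e{\epsilon}
\def\d{\delta}
\def\ph{\varphi}
\def\Ent{{\rm Ent}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}: }
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1.} }
\def\qed{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\begin{document}

\title{Yaglom limits for the asymmetric simple exclusion process on $\ZZ^d$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
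\maketitle

\begin{abstract}
We start the nearest neighbour asymmetric exclusion process from the Bernoulli measure of density $\rho$, and condition it to avoid an increasing local event up to time $t$. We prove that the law at time $t$ converges to a quasi-stationary measure, and that the probability of the conditioning is asymptotic to $ce^{-\l t}$ with $c,\l>0$. This holds for every such event, for all $\rho\ne1/2$ when $d\ge2$, and for all $\rho<1/2$ when $d=1$.
\end{abstract}

\section{Introduction}

In the asymmetric simple exclusion process, particles perform biased nearest neighbour walks on $\ZZ^d$, and jumps onto occupied sites are suppressed. The Bernoulli product measures $\nu_\rho$ are stationary. Let $\A$ be an increasing local event, for instance that a given box contains more than $k$ particles, and let $\tau$ be its hitting time. Write $T_t(\nu_\rho)$ for the law of $\eta_t$ under $P_{\nu_\rho}(\,\cdot\mid\tau>t)$, and
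\[
\l(\rho)=-\lim_{t\to\infty}\frac1t\log P_{\nu_\rho}(\tau>t).
\]
We are interested in three questions raised by Asselah and Castell \cite{ac}.
\begin{itemize}
\item[(i)] Is $\l(\rho)$ positive?
\item[(ii)] Does $P_{\nu_\rho}(\tau>t+s)/P_{\nu_\rho}(\tau>t)$ converge as $t\to\infty$?
\item[(iii)] Does $T_t(\nu_\rho)$ converge? Its limit is then called the Yaglom limit.
\end{itemize}

The main theorem of \cite{ac} concerns a large class of attractive systems. It uses the map $\Phi$ of Ferrari, Kesten, Mart\'{\i}nez and Picco \cite{fkmp}, whose iterates are the time averages
\begin{equation}\label{phi}
\Phi^n(\nu_\rho)=\frac{\int_0^\infty t^{n-1}P_{\nu_\rho}(\tau>t)\,T_t(\nu_\rho)\,dt}
{\int_0^\infty t^{n-1}P_{\nu_\rho}(\tau>t)\,dt}.
\end{equation}
It states that if $\l(\rho)>0$, then the subsequential limits of the Ces\`aro means of $\Phi^n(\nu_\rho)$ are quasi-stationary. For exclusion, the hypothesis is checked there when $d\ge3$.

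Sharper results are available for other dynamics. For symmetric exclusion, (ii) follows from the spectral theorem \cite{ad1}, and the Yaglom limit exists for special patterns when $d\ge5$ \cite{af1,ad2}. For asymmetric independent walks, Asselah and Ferrari \cite{af2} treat small densities. For asymmetric zero range processes, Asselah \cite{a} studies the principal eigenfunction in $L^2(\nu_\rho)$ and the Ces\`aro means of $e^{\l(\rho)t}P_{\nu_\rho}(\tau>t)$. These works use either reversibility, or the fact that an added particle follows a random walk path independent of the other particles. Asymmetric exclusion has neither property.

We answer (i), (ii) and (iii) positively for every $\A$, when $d\ge2$ and $\rho\ne1/2$, and when $d=1$ and $\rho<1/2$. For these systems, the theorem of \cite{ac} thus holds without its hypothesis, without time averages and without subsequences.

The proof rests on one estimate: resampling the configuration outside a box of radius $r$, at any time, changes $P_{\nu_\rho}(\tau>t)$ by a factor $1+O(e^{-cr})$. The reason is that disturbances are carried away at a velocity proportional to $1-2\rho$. The difficulty is to see this under a conditioning of probability $e^{-\l t}$, where $\l$ need not be small. When $d=1$, we compare finite systems with extreme boundary conditions. When $d\ge2$, we bound the flux of entropy through half-spaces, and then interpolate between a weighted $L^2$ estimate and a large deviation estimate.

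We do not obtain the Yaglom limit at the remaining densities, and we do not treat longer jumps or the other dynamics of \cite{ac}.

\section{Notations and Results.}

Let $\Omega=\{0,1\}^{\ZZ^d}$, and let $\eta^{x,y}$ be $\eta$ with the values at $x$ and $y$ exchanged. We fix rates $p_i,q_i\ge0$, with $p_i+q_i>0$ for all $i\le d$ and $p_i\ne q_i$ for some $i$. On local functions, the generator is
\[
\LL\ph(\eta)=\sum_{i=1}^d\ \sum_{x,\ y=x+e_i}
\big[p_i\eta_x(1-\eta_y)+q_i\eta_y(1-\eta_x)\big]\big(\ph(\eta^{x,y})-\ph(\eta)\big).
\]
Jump attempts are given by Poisson marks on the bonds, and processes are always coupled by using the same marks. This coupling preserves the coordinatewise order \cite{li}. We write $\nu=\nu_\rho$, and $\ip{\cdot}{\cdot}$ for the scalar product of $L^2(\nu)$. The adjoint $\LL^*$ is obtained by exchanging $p$ and $q$.

The event $\A$ is local and increasing, with $\emptyset\ne\A\ne\Omega$. The killed semi-group is $\bar S_t\ph(\eta)=E_\eta[\ph(\eta_t);\tau>t]$. Its generator $\bar\LL=1_{\A^c}\LL$ acts on functions vanishing on $\A$. We set $Z_t=P_\nu(\tau>t)$ and $\l=\l(\rho)$. The letters $c,C$ denote positive constants whose values may change.

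For $U\subset\ZZ^d$, let $\Pi_U$ be the conditional expectation under $\nu$ given the sites of $U$. We call it a {\em cut}: it resamples the configuration outside $U$. Let $\L_r=[-r,r]^d\cap\ZZ^d$ and $\Pi_r=\Pi_{\L_r}$. The cone $\C$ of continuous, nonnegative, decreasing functions is preserved by $\bar S_t$, $\bar S_t^*$ and $\Pi_U$. By the FKG inequality,
\begin{equation}\label{fkg}
\ip{h}{\Pi_Uu}\le\ip hu\qquad(h,u\in\C).
\end{equation}
Hence, if $X$ is a product of such operators, erasing a cut from $X$ increases $\ip h{Xu}$. In particular, as observed in \cite{ac},
\begin{equation}\label{super}
Z_tZ_s\le Z_{t+s},\qquad e^{-\l t-o(t)}\le Z_t\le e^{-\l t},\qquad\l<\infty.
\end{equation}
By coupling, $\l(\rho)$ is nondecreasing in $\rho$.

As in \cite{a,ad2}, we use the finite volume generators $\LL_N=\Pi_N\LL\Pi_N$. They describe exclusion in $\L_N$ with reservoirs: at each mark on a boundary bond, the outer site holds a fresh Bernoulli variable. These processes are attractive and preserve $\nu$. Their semi-groups, killed or not, converge to those on $\ZZ^d$ as $N\to\infty$.

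Our assumption is
\begin{equation}\label{hyp}
d=1\ \text{ and }\ 0<\rho<\tfrac12,\qquad\text{or}\qquad
d\ge2\ \text{ and }\ \rho\in(0,1)\setminus\{\tfrac12\}.
\end{equation}
The key estimate is the following.

\begin{proposition}\label{cut}
Assume (\ref{hyp}), and let $\ph$ be local. There are $c,C>0$ such that for all $r,k\ge1$ and all $t_0,\dots,t_k\ge0$ with sum $t$,
\[
\big|\ip1{\bar S_t\ph}-\ip1{\bar S_{t_0}\Pi_r\bar S_{t_1}\cdots\Pi_r\bar S_{t_k}\ph}\big|
\le Cke^{-cr}Z_t .
\]
\end{proposition}

It leads to our main result.

\begin{theorem}\label{main}
Assume (\ref{hyp}). Then $\l(\rho)>0$, and $e^{\l(\rho)t}P_{\nu_\rho}(\tau>t)$ converges to a limit in $(0,1]$. Moreover, $T_t(\nu_\rho)$ converges weakly to a probability $\mu_\rho$, and $\mu_\rho\bar S_s=e^{-\l(\rho)s}\mu_\rho$ for all $s\ge0$.
\end{theorem}

The weights in (\ref{phi}) escape to infinity with $n$, and $\l(\cdot)$ is monotone. Hence the theorem has the following consequence.

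\begin{corollary}
Under (\ref{hyp}), the whole sequence $\Phi^n(\nu_\rho)$ converges to $\mu_\rho$. Also, $\l(\rho)>0$ for every $d\ge1$ and every $\rho\in(0,1)$.
\end{corollary}

We deduce Theorem~\ref{main} from Proposition~\ref{cut} in section~\ref{existence}. The proposition is proved in section~\ref{one} for $d=1$, and in section~\ref{two} for $d\ge2$. Section~\ref{example} recalls an example in which $\mu_\rho$ is singular.

\section{Existence of the Yaglom limit.}\label{existence}

\proofof{Theorem~\ref{main}}

\step1 We show that $Z_t\ge ce^{-\l t}$ and $\l>0$. Take $\ph=1$, $k=1$ and a fixed large $r$ in Proposition~\ref{cut}. Then
\[
Z_{t+s}\le2\ip{\Pi_r\bar S^*_t1}{\Pi_r\bar S_s1}\le CZ_tZ_s .
\]
So $CZ_t$ is submultiplicative, and $CZ_t\ge e^{-\l t}$. If $\l=0$, this gives $P_\nu(\tau=\infty)>0$. But $P_\nu$ is ergodic: an invariant function has zero Dirichlet form, so it is exchangeable, hence constant. Since $\nu(\A)>0$, we conclude that $\l>0$.

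\step2 Let $\ph$ be local and vanish on $\A$, with $0\le\ph\le1$, and set $F(t)=e^{\l t}\ip1{\bar S_t\ph}$. By (\ref{super}), $F$ is bounded and Lipschitz. We show that
\begin{equation}\label{slow}
\lim_{t\to\infty}\big(F(t+s)-F(t)\big)=0\quad\text{for every }s>0.
\end{equation}
We use binomial smoothing, in the spirit of Kingman and Orey \cite{ko}. For $r$ large, choose $\d=cr^{-d}$ so that, with probability at least $1/2$, no mark touches $\L_r$ during $[0,\d]$. View $M=e^{\l\d}\Pi_r\bar S_\d\Pi_r$ as a matrix indexed by the configurations in $\L_r$ which are not in $\A$. Then $2M-I$ has nonnegative entries. Thus
\[
z_k:=\ip1{M^k\ph}=\sum_jb(k,j)c_j,\qquad b(k,j)=2^{-k}\binom kj,\quad c_j\ge0 .
\]
By (\ref{fkg}) and (\ref{super}), $0\le z_k\le1$. By Proposition~\ref{cut}, $|F(k\d)-z_k|\le Cke^{-cr}$.

For $j\le k+1$, put $x=2(k+1-j)/(k+1)$. Then $b(k,j)=x\,b(k+1,j)$ and $b(k-1,j)\ge(x-2/k)b(k,j)$. Hence
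\[
b(k+1,j)-2b(k,j)+b(k-1,j)\ge\big((1-x)^2-4/k\big)\,b(k+1,j),
\]
and $z_{k+1}-2z_k+z_{k-1}\ge-4/k$. Summing over the $\sqrt k$ steps after $k$, and over those before $k$, and using $0\le z\le1$, we get $|z_{k+1}-z_k|\le C/\sqrt k$. Therefore, for fixed $s$,
\[
|F(t+s)-F(t)|\le C\big((t\d)^{-1/2}+t\d^{-1}e^{-cr}+\d\big).
\]
The choice $r=(\log t)^2$ gives (\ref{slow}).

\step3 By Proposition~\ref{cut}, uniformly in $t$ and $s$,
\[
F(t+s)=\ip{e^{\l t}\Pi_r\bar S_t^*1}{e^{\l s}\Pi_r\bar S_s\ph}+O(e^{-cr}).
\]
For fixed $r$, both vectors stay in a bounded subset of a finite dimensional space. So the translates $F(t+\cdot)$, $t\ge0$, are relatively compact for uniform convergence on $[0,\infty)$. Along some sequence $t_n\to\infty$ they converge uniformly, and the limit is constant by (\ref{slow}). It follows that $F(t)$ converges as $t\to\infty$.

With $\ph=1_{\A^c}$, we find that $e^{\l t}Z_t$ converges, and the limit is positive by Step 1. Dividing by it, we see that $T_t(\nu)$ converges weakly to some $\mu_\rho$. Since $\bar S_s\ph$ is continuous,
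\[
\mu_\rho(\bar S_s\ph)=\lim_{t\to\infty}\ip1{\bar S_{t+s}\ph}/Z_t=e^{-\l s}\mu_\rho(\ph).
\]
\qed

\section{Dimension one.}\label{one}

Here $\rho<1/2$. We drop the index $i$ and assume $b:=p-q>0$. Taking adjoints and reflecting space restores $p$ and $q$, preserves $Z_t$, and replaces $\A$ by its mirror image. So each statement about the right half-line has a {\em mirror} statement about the left half-line.

\subsection{Discrepancies move to the right.}

\begin{lemma}\label{drift}
There are $\d,c>0$ and increasing events $\N_r$, depending on the sites of $I_r=(r/2,2r)$, with $\nu(\N_r)\le Ce^{-cr}$ and the following property. Let $\eta,\zeta\notin\N_r$ agree on $(-\infty,r]$. Then there is an event of probability at least $1-Ce^{-cr}$, determined by the marks inside $I_r$ during $[0,\d r]$, on which the two processes
\begin{equation}\label{agree}
\text{agree on $(-\infty,r/2]$ during $[0,\d r]$, and on $(-\infty,(1+c)r]$ at time $\d r$.}
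\end{equation}
This remains true with a common boundary mechanism to the left of $I_r$, and arbitrary ones to the right.
\end{lemma}

\proofof{Lemma~\ref{drift}}
Let $\e>0$ be small, $\sigma=\rho+\e$ and $T=\d r$. Consider the condition
\begin{equation}\label{sparse}
\sum_{x\in J}\eta_x\le\sigma|J|+\e T .
\end{equation}
Let $\N_r$ be the event that it fails for some interval $J\subset I_r$. Hoeffding's inequality gives the bound on $\nu(\N_r)$.

\step1 We reduce the problem to one second class particle. If $\d$ is small then, except with probability $Ce^{-cr}$, no time-ordered chain of marks inside $I_r$ crosses $r/10$ sites before time $T$. In that case the two processes agree on $(-\infty,4r/5]$ up to time $T$. Also, their evolution on $[3r/4,3r/2]$ is determined by the initial values and the marks inside $I_r$. To estimate the probability of (\ref{agree}), we may thus work on $\ZZ$ and assume that $\eta,\zeta$ vanish outside $I_r$.

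Both configurations are obtained from $\eta1_{(-\infty,r]}$ by adding at most $r+1$ particles, one at a time. So it is enough to prove the following. Let $\eta$ be a finite configuration which satisfies (\ref{sparse}) for all $J$ and vanishes at $0$. Let $X_t$ be the position of a second class particle added at $0$. Then
\begin{equation}\label{second}
P(X_T\le\e T)\le Ce^{-cT}.
\end{equation}
Below, ``typically'' means with probability at least $1-Ce^{-cT}$.

\step2 We estimate two currents. Let $J^\eta_t$ be the net current through the bond $(0,1)$. Define the height by $N_t^\eta(0)=J_t^\eta$ and $N^\eta_t(x-1)-N^\eta_t(x)=\eta_t(x)$. For an integer $k$, the coupling preserves the relation $N^\eta\le N^\zeta+k$.

Let $N^{\rm st}$ be the height for the step configuration $1_{(-\infty,0]}$, and let $v=b(1-2\sigma)$. The law of large numbers in the rarefaction fan \cite{ro,av,bf} states that
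\[
t^{-1}E\,N^{\rm st}_t(\lfloor vt\rfloor)\longrightarrow(b-v)^2/4b=b\sigma^2 .
\]
Any height function lies below the step profile whose corner is at a given point of its graph. Use this at the multiples of a large time $t_0$. It bounds $N^{\rm st}_T(\lfloor vT\rfloor)$ by a sum of $\lfloor T/t_0\rfloor$ independent copies of $N^{\rm st}_{t_0}(\lfloor vt_0\rfloor)$ and one remainder, all with Poisson tails. So typically $N^{\rm st}_T(\lfloor vT\rfloor)\le(b\sigma^2+\e)T$. Now compare $\eta$ with the step at $-\lfloor vT\rfloor$ and use (\ref{sparse}). Typically,
\begin{equation}\label{upper}
J^\eta_T\le(\sigma v+b\sigma^2+2\e)T=\big(b\sigma(1-\sigma)+2\e\big)T.
\end{equation}

Next, let $\zeta=\eta\vee1_{(-\infty,0]}$. For $\sigma<\beta<1/2$, let $\xi$ have the product law $\pi$ with density $1-\beta$ on $(-\infty,0]$ and $\beta$ on $[1,\infty)$. Typically $N_0^\xi\le N_0^\zeta+\lceil2\e T\rceil$ everywhere, and then $J_T^\zeta\ge J^\xi_T-\lceil2\e T\rceil$.

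Let $e^{-\theta}=\beta^2/(1-\beta)^2$. Let $\LL_\theta$ be $\LL$ with its off-diagonal terms for the jumps $0\to1$ and $1\to0$ multiplied by $e^{-\theta}$ and $e^{\theta}$. For local $\ph$, each bond $(x,x+1)$ contributes $b\,\pi((\eta_{x+1}-\eta_x)\ph)$ to $\pi(\LL_\theta\ph)$. The sum telescopes to $-b(1-2\beta)\pi(\ph)$. This yields the known identity (see e.g. \cite{ls})
\[
E\exp(-\theta J_T^\xi)=\exp(-b(1-2\beta)T).
\]
As $\beta\uparrow1/2$ we have $(1-2\beta)/\theta\to1/4$. Hence, by Chebyshev's inequality, typically $J_T^\zeta\ge(b/4-3\e)T$.

\step3 Since $\rho<1/2$, we can choose $\e$ so that typically $J^\zeta_T-J_T^\eta\ge3\e T$. Then at least $2\e T$ particles of $\zeta_T-\eta_T$ lie to the right of $\e T$. Number the particles of $\zeta_t-\eta_t$ by $0,1,2,\dots$ from the right. As in \cite{fks,bs}, we follow the label of $X_t$, which is initially $0$.

A mark between two such particles changes neither $\eta$ nor $\zeta$. So, given these two processes, the label jumps from $j$ to $j+1$ at rate $q$, and back at rate $p$, whenever particles $j$ and $j+1$ are neighbours. The weights $(q/p)^j$ are reversible for each of these moves. Hence the label equals $j$ with probability at most $(q/p)^j$, and (\ref{second}) follows.
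\qed

\subsection{Extreme boundary conditions.}

Consider the projection which evaluates a function at $\eta_x=0$. Its adjoint averages over $\eta_x$ and multiplies by $(1-\eta_x)/(1-\rho)$. Both preserve $\C$. In contrast with (\ref{fkg}), inserting either of them in $\ip hu$ {\em increases} it when $h,u\in\C$.

Let $[-m,n]$ contain the support of $\A$ in its interior, and let $N>m,n$. For signs $\alpha,\beta$, define a projection $\Pi$ as follows. On the sites $x>n$ it evaluates at $0$ if $\beta=+$, and averages if $\beta=-$. On the sites $-N\le x<-m$ it applies the adjoint of the evaluation if $\alpha=+$, and averages if $\alpha=-$. Then $\Pi\bar\LL_N\Pi$ defines a matrix $M^{\alpha\beta}_{m,n}$ on the configurations in $[-m,n]$.

A direct computation shows that this matrix describes exclusion killed on $\A$, with the following boundaries.
\begin{itemize}
\item A sign $-$ gives a reservoir of density $\rho$.
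\item If $\beta=+$, a particle at $n$ is removed at rate $p$.
\item If $\alpha=+$, a particle is created at $-m$ at rate $p'=p\rho/(1-\rho)$, and there is a decreasing potential $(p'+q)(\rho-\eta_{-m})$.
\end{itemize}
Let $\l^{\alpha\beta}_{m,n}$ be the exponential decay rate of $\ip1{\exp(tM^{\alpha\beta}_{m,n})1}$. These rates are uniformly bounded, since the potential is bounded and $\A$ can be avoided by suppressing the marks on two bonds.

For a matrix $M$ and a projection $\Pi$, we have $(\Pi e^{tM/k}\Pi)^k\to e^{t\Pi M\Pi}\Pi$. So these semi-groups and their adjoints preserve $\C$, and they can be compared. Moving a $+$ boundary inwards lowers the rate, and moving a $-$ boundary inwards raises it. Replacing $-$ by $+$ lowers it. Finally, $\l^{--}_{m,n}\ge\l$.

\begin{lemma}\label{rates}
We have $\liminf_n\l^{++}_{n,n}\ge\l$.
\end{lemma}

\proofof{Lemma~\ref{rates}}
Let $\gamma_n=\l^{\alpha-}_{m,n}-\l^{\alpha+}_{m,n}$, which is nonnegative and nonincreasing in $n$. We show that, uniformly in $\alpha$ and $m$,
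\begin{equation}\label{contract}
\gamma_{4n}\le C(\l^{\alpha+}_{m,4n}-\l^{\alpha+}_{m,n})+C/n .
\end{equation}
The difference on the right is at most $\gamma_n-\gamma_{4n}$. So (\ref{contract}) implies that $\gamma_n\to0$ uniformly. Together with the mirror statement, this proves the lemma.

Let $\eta$ be the process of $M^{\alpha+}_{m,4n}$ on $[0,t]$, started from $\nu$. Let $w$ be its Feynman--Kac weight, including the factor $1_{\tau>t}$. Let $P$ be the law of $\eta_0$ and the marks, and set $dQ=w\,dP/Ew$. Call a mark {\em far} if its bond lies to the right of the bond $(n,n+1)$. Call all other data {\em near}. The relative entropy splits as $H(Q|P)=H_{\rm near}+H_{\rm far}$, where $H_{\rm near}$ is that of the near marginals.

The process of $M^{\alpha+}_{m,n}$ is a function of the near data and lies below $\eta$. So its weight $w'$ is at least $w$. By the entropy inequality,
\begin{equation}\label{far}
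\log Ew'\ge E_Q\log w-H_{\rm near}=\log Ew+H_{\rm far}.
\end{equation}

Let $r=2n$ and $T=\d r$, and let $t$ be a multiple of $T$. At time $kT$, start the process of $M^{\alpha-}_{m,4n}$ from $\eta_{kT}$ with the sites of $(r,4n]$ resampled. Let $\pi_k$ be the probability that it satisfies (\ref{agree}) with $\eta$ on $[kT,(k+1)T]$. This probability is taken only over the resampled sites and the variables of the right reservoir. When all these events occur, the successive pieces form one process with cuts, whose weight is $w$. So by (\ref{fkg}) and Jensen's inequality,
\begin{equation}\label{glue}
\log\ip1{\exp(tM^{\alpha-}_{m,4n})1}\ge\log E\Big[w\prod_k\pi_k\Big]
\ge\log Ew-\sum_kE_Q\log\frac1{\pi_k}.
\end{equation}

The two processes coincide if the resampling reproduces $\eta_{kT}$ and the reservoir variables vanish. Hence $\pi_k\ge c^{\,n+n_k}$, where $n_k$ counts the marks of the bond $(4n,4n+1)$ in the $k$-th time interval. Let $\N'$ be the set of configurations which are in $\N_r$, or fall in $\N_r$ after resampling with probability larger than $\nu(\N_r)^{1/2}$. It is increasing, and $\nu(\N')\le Ce^{-cn}$. Under $Q$ the density of $\eta_{kT}$ is a product of two elements of $\C$, so $Q(\eta_{kT}\in\N')\le\nu(\N')$.

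Let ${\mathcal G}_k$ be generated by the near data and the far marks before $kT$. If $\eta_{kT}\notin\N'$, Lemma~\ref{drift} gives $P(\pi_k<1/2\mid{\mathcal G}_k)\le Ce^{-cn}$. By the Cauchy--Schwarz inequality, $E[\pi_k^{-\theta}\mid{\mathcal G}_k]\le C$ for a small fixed $\theta>0$. If $\eta_{kT}\in\N'$, this expectation is at most $e^{Cn}$. Apply the entropy inequality to the far marks of the $k$-th interval given ${\mathcal G}_k$, and sum by the chain rule. We obtain
\[
\theta\sum_kE_Q\log\frac1{\pi_k}\le H_{\rm far}+\frac{Ct}{n}.
\]
Combine this with (\ref{far}) and (\ref{glue}), and let $t\to\infty$. This gives (\ref{contract}).
\qed

\subsection{The cut estimate.}

Set $K_r\ph(\eta)=\ph(\eta1_{(-\infty,r]})$. For $h,u\in\C$, let
\[
|u|_+=\int K_0u\,d\nu,\qquad|h|_-=\int h(\eta1_{(0,\infty)})\,d\nu(\eta).
\]
Let $\bar S^{(n)}_t$ be the killed semi-group in which particles beyond $n$ are erased. Insert the $+$ projection to the left of $-n$ as well, and use Lemma~\ref{rates}. We find that for each $\e>0$ there are $n$ and $C$ such that
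\begin{equation}\label{window}
\ip h{\bar S^{(n)}_tK_0u}\le Ce^{-(\l-\e)t}\,|h|_-\,|u|_+\qquad(h,u\in\C,\ t\ge0).
\end{equation}
Indeed, the two vectors paired with $\exp(tM^{++}_{n,n})$ have entries at most $C_n|h|_-$ and $C_n|u|_+$.

\proofof{Proposition~\ref{cut} for $d=1$}
We may assume that $r$ is large. Let $m_s=\sup_{s'\le s}|\bar S_{s'}1|_+/Z_{s'}$, which is finite.

\step1 Let $Y$ be a product of operators $\bar S$, of total duration $s$, and of cuts $\Pi_{[-m,\infty)}$ with $m\ge0$. We show that for $h\in\C$,
\begin{equation}\label{screen}
\ip h{|Y\ph-K_rY\ph|}\le Ce^{-cr}\,|h|_-\,m_sZ_s .
\end{equation}
Run the processes started from $\eta$ and from $\zeta=\eta1_{(-\infty,r]}$ with the same marks and the same resamplings. With the constants of Lemma~\ref{drift}, put $r_j=(1+c)^jr$, $s_0=0$ and $s_{j+1}=s_j+\d r_j$. Say that stage $j$ succeeds if (\ref{agree}) holds at scale $r_j$ on $[s_j,s_{j+1}]$. If all stages with $s_j\le s$ succeed, the processes agree on the supports of $\A$ and $\ph$ up to time $s$. So we must bound the probability that $j$ is the first failure and that $\zeta$ survives up to time $s$.

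On this event $\eta$ survives up to time $s_j$. Let $s'=s\wedge s_{j+1}$ and $n\le r/2$. Start a third process from $\eta_{s_j}$, erase its particles beyond $n$ during $[s_j,s']$, and erase those beyond $0$ at time $s'$. It lies below $\zeta$, so it survives too. Its survival does not involve the marks inside $I_{r_j}$ during stage $j$. The probability that it survives is $v(\eta_{s_j})$ for some $v\in\C$.

Since $\zeta\le\eta$, Lemma~\ref{drift} bounds the conditional probability of our event, given the past at time $s_j$, by
\[
\big(1_{\N_{r_j}}(\eta_{s_j})+Ce^{-cr_j}\big)\,v(\eta_{s_j}).
\]
We integrate against $h\,d\nu$. By FKG, the increasing indicator can be replaced by $\nu(\N_{r_j})$, and the cuts can then be erased. By (\ref{window}), the contribution of stage $j$ is at most
\[
Ce^{-cr_j}\ip h{\bar S^{(n)}_{s'}K_0\bar S_{s-s'}1}
\le Ce^{-cr_j}e^{-(\l-\e)s'}|h|_-\,m_sZ_{s-s'} .
\]
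By (\ref{super}), $Z_{s-s'}\le Ce^{(\l+\e)s'}Z_s$. Also $s'\le Cr_j$. We fix $\e$ small enough, take the corresponding $n$, and sum over $j$ to get (\ref{screen}).

\step2 Take $h=\prod_{0<x\le r}(1-\eta_x)/(1-\rho)$, for which $|h|_-=1$. By (\ref{screen}),
\[
|\bar S_s1|_+=\ip h{K_r\bar S_s1}\le\big((1-\rho)^{-r}+Ce^{-cr}m_s\big)Z_s .
\]
Fixing $r$ with $Ce^{-cr}\le1/2$ shows that $\sup_sm_s<\infty$. The mirror statement is $|\bar S_s^*1|_-\le CZ_s$. By (\ref{fkg}), both bounds persist when cuts are inserted.

\step3 Write $\Pi_r=\Pi_{[-r,\infty)}\Pi'$ with $\Pi'=\Pi_{(-\infty,r]}$. First insert the $k$ factors $\Pi'$ in $\ip1{\bar S_t\ph}$, from the earliest to the latest. Each insertion changes the value by $\ip h{(1-\Pi')\bar S_s\ph}$, where $h\in\C$ and $|h|_-\le CZ_{t-s}$. Since $(1-\Pi')K_r=0$, this is at most
\[
\ip{h+\Pi'h}{|(1-K_r)\bar S_s\ph|}\le Ce^{-cr}Z_{t-s}Z_s\le Ce^{-cr}Z_t
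\]
in absolute value. Then insert the factors $\Pi_{[-r,\infty)}$, from the latest to the earliest. At each insertion, the past contains only cuts $\Pi'$. The future is bounded in absolute value by some $u\in\C$ with $|u|_+\le CZ_s$, where $s$ is its duration. So the mirror form of (\ref{screen}) gives the same bound.
\qed

\section{Dimensions two and higher.}\label{two}

Here $d\ge2$ and $\rho\ne1/2$. After reflecting and permuting the axes, we may assume that
\begin{equation}\label{orient}
(1-2\rho)(p_i-q_i)\ge0\quad\text{for all $i$, with strict inequality for }i=1.
\end{equation}

\subsection{The flux of entropy.}

For a local probability density $f$ with respect to $\nu$, let $\Ent(f)=\int f\log f\,d\nu$ and
\[
D_{x,y}(f)=\int\Big(\sqrt{f(\eta^{x,y})}-\sqrt{f(\eta)}\Big)^2d\nu,\qquad
D(f)=\sum_{x,i}D_{x,x+e_i}(f).
\]
We use the usual moving particle bound: $D_{x,y}\le C|\gamma|\sum_{b\in\gamma}D_b$ for any lattice path $\gamma$ from $x$ to $y$.

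Let $P_N$ be the law of the stationary process generated by $\LL_N$. Let $U\ge0$ be a decreasing function of the sites in $\L_N$. The {\em $U$-tilt} is the law $Q$ on $[0,t]$ proportional to $\exp(\int_0^tU(\eta_s)ds)\,P_N$. Its one-time densities $f_s$ are positive and decreasing. With $H=H(Q|P_N)$ and $\bar f=t^{-1}\int_0^tf_s\,ds$, we have
\begin{equation}\label{gibbs}
0\le\log E_N\exp\Big(\int_0^tU(\eta_s)ds\Big)=t\ip{\bar f}U-H .
\end{equation}

\begin{lemma}\label{flux}
There is $C$, independent of $U,N,t$, such that for all $R\ge1$,
\[
D(\bar f)\le CH/t,\qquad\Ent(\Pi_R\bar f)\le CR\,(1+H/t).
\]
\end{lemma}

The proof combines the entropy balance in a subvolume, as in Holley \cite{ho}, with block estimates in the manner of \cite{gpv}.

\proofof{Lemma~\ref{flux}}

\step1 Under $Q$ the process is Markov, and $H=\Ent(f_0)+\int_0^t\dot H_s\,ds$. Here $\dot H_s$ is the $Q$-average of the sum, over all jumps, of the original rate times $k\log k-k+1$, where $k$ is the ratio of the new rate to the original one. For $a>0$ and real $y$, we have $aky\le(k\log k-k+1)+(e^{ay}-1)$. Thus for any $\Sigma\subset\ZZ^d$,
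\[
\frac d{ds}\Ent(\Pi_\Sigma f_s)\le\frac{\dot H_s}a+J_\Sigma(f_s),\qquad
J_\Sigma(f):=\frac1a\int f\,\frac{\LL(g^a)}{g^a}\,d\nu,\quad g=\Pi_\Sigma f .
\]
For $a\le1/2$, this gives
\begin{equation}\label{balance}
-\int_0^tJ_\Sigma(f_s)\,ds\le H/a .
\end{equation}
Taking $\Sigma=\ZZ^d$ and $a=1/2$, we get $\int_0^tD(f_s)ds\le CH$. The first claim follows by convexity.

Now let $\Sigma=\{x:w\cdot x\le n\}$, where $w$ is uniform on $[2,3]\times[1,2]^{d-1}$, and $n$ is independent and uniform on $[-4dR,4dR]$. We write ${\bf E}$ for the average over $\Sigma$. Let $\partial\Sigma=\{x\in\Sigma:x+e_1\notin\Sigma\}$. Every bond leaving $\Sigma$ has the form $(x,x+e_i)$ with $x\in\partial\Sigma$. The probability $\omega_x$ that $x\in\partial\Sigma$ is at most $C/(R+|x|)$.

Fix a positive decreasing local density $f$, and let $m=f\nu$. For a bond $(x,y)$ leaving $\Sigma$, let $\F$ be generated by the sites of $\Sigma\setminus\{x\}$, and set
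\[
r=r_x=m(\eta_x\mid\F)\le\rho,\qquad z=\frac{r(1-\rho)}{(1-r)\rho},\qquad
\pi_{jk}=m(\eta_x=j,\eta_y=k\mid\F).
\]
Since $(u^a-1)/a\le u-1$, a bond $(x,x+e_i)$ inside $\Sigma$ contributes at most $(p_i-q_i)m(\eta_{x+e_i}-\eta_x)$ to $J_\Sigma$. These terms telescope along lines. Therefore
\begin{equation}\label{boundary}
J_\Sigma(f)\le\sum_{x\in\Sigma,\ x+e_i\notin\Sigma}
m\Big(p_i\pi_{10}\frac{z^{-a}-1}a+q_i\pi_{01}\frac{z^a-1}a-(p_i-q_i)(\rho-r)\Big).
\end{equation}

\step2 We show that $\pi_{10}$ and $\pi_{01}$ are close to $r(1-r)$. Let $\Delta_x$ be the largest of the differences $|\pi_{10}-r(1-r)|$ and $|\pi_{01}-r(1-r)|$, over the bonds leaving $\Sigma$ at $x$. Put $\ell=\lceil\sqrt{R+|x|}\,\rceil+1$. The cube $\Gamma_-=x-[1,\ell]^d$ lies in $\Sigma\setminus\{x\}$, and the cube $\Gamma_+=x+[2,\ell+1]^d$ lies outside $\Sigma$. Let $\theta_x$ and $\theta^+_x$ be the empirical densities in $\Gamma_-$ and $\Gamma_+$. We claim that
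\begin{equation}\label{blocks}
{\bf E}\sum_{x\in\partial\Sigma}m\big(\Delta_x^2+(r_x-\theta_x)^4\big)\le C(1+D(f)).
\end{equation}

For $v\in\Gamma_+$, let $v'$ be its translate in $\Gamma_-$. Let $\bar D_x$ be the average over $v$ of $D_{x,v}+\sum_iD_{x+e_i,v}+D_{v,v'}$. Join these pairs by paths of length at most $C\ell$, chosen covariantly in $x$ for each value of $\ell$. Summed over $x$, the average number of uses of a given bond is at most $C\ell$. Since $\omega_x\ell^2\le C$, we obtain
\[
\sum_x\omega_x\bar D_x\le CD(f),\qquad\text{and also}\quad\sum_x\omega_x\ell^{-2d}\le C .
\]
So it suffices to bound each summand in (\ref{blocks}) by $C(\bar D_x+\ell^{-2d})$.

Let $X=\theta^+_x-\theta_x$. Then $X^4$ is the average over $v$ of $(\eta_v-\eta_{v'})X^3$. Exchanging $v$ and $v'$ reverses the sign of the first factor, and changes $X$ by at most $2\ell^{-d}$. By the Cauchy--Schwarz inequality,
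\[
m(X^4)\le C\big(\ell^{-d}m(X^2)+\ell^{-3d}\big)+C\bar D_x^{1/2}\big(m(X^4)+\ell^{-4d}\big)^{1/2}.
\]
Hence $m(X^4)\le C(\bar D_x+\ell^{-2d})$.

Next, move $x$ and $y$ to two distinct sites of $\Gamma_+$ by exchanges, and average over these sites. The exchanges leave $\F$ fixed. By the conditional Cauchy--Schwarz inequality,
\[
r\approx m(\theta^+_x\mid\F),\qquad\pi_{10}\approx\pi_{01}\approx m(\theta_x^+(1-\theta_x^+)\mid\F),
\]
with errors of mean square at most $C(\bar D_x+\ell^{-2d})$. Up to such errors, $\Delta_x$ equals ${\rm Var}_m(\theta^+_x\mid\F)\le m(X^2\mid\F)$, and $r-\theta_x$ equals $m(X\mid\F)$. This proves (\ref{blocks}).

\step3 Replace $\pi_{10}$ and $\pi_{01}$ by $r(1-r)$ in (\ref{boundary}). The integrand becomes
\[
-(p_i-q_i)\int_r^\rho\frac{(u-r)(1-u-r)}{u(1-u)}\,du+O\big(a(\rho-r)^2\big),
\]
uniformly in $0<r\le\rho$. By (\ref{orient}), the first term is at most $-c|p_i-q_i|(\rho-r)^2$ for $r_0\le r\le\rho$. Here $r_0=0$ if $\rho<1/2$. If $\rho>1/2$, the bound holds on $[1/2,\rho]$, so by continuity we can take some $r_0<1/2$. At each $x\in\partial\Sigma$ the direction $i=1$ is present, and it absorbs the second term once $a$ is fixed small enough.

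The replacement costs at most $C\Delta_x(\rho-r)$ if $r\ge\rho/2$. Since $|\pi_{10}-r(1-r)|\le r$, it costs at most $C\Delta_x^{1/2}$ if $r<\rho/2$. In both cases, the cost is at most $\e(\rho-r)^2+C_\e\Delta_x^2$ for any $\e>0$. Set
\[
I(f)={\bf E}\sum_{x\in\partial\Sigma}m\big((\rho-r_x)^2\big),\qquad
I_0(f)={\bf E}\sum_{x\in\partial\Sigma}m(r_x<r_0).
\]
From (\ref{balance}), (\ref{boundary}) and (\ref{blocks}), we obtain
\begin{equation}\label{I}
\int_0^tI(f_s)\,ds\le C(t+H)+C\int_0^tI_0(f_s)\,ds .
\end{equation}

Given $w$, order $\L_R$ by the values of $w\cdot x$. Each $x\in\L_R$ belongs to $\partial\Sigma$ with probability at least $c/R$, and $\F$ then contains all earlier sites. The entropy of a Bernoulli law $r$ relative to a Bernoulli law $\rho$ is at most $C(\rho-r)^2$. So the chain rule and Jensen's inequality give $\Ent(\Pi_Rf)\le CR\,I(f)$. If $\rho<1/2$, then $I_0=0$ and the lemma follows by convexity.

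\step4 Let $\rho>1/2$. Choose $r_0<r_1<\rho_1<1/2$, and consider the decreasing function
\[
U_1=\sum_{x\in\L_N}\omega_x1_{\{\theta_x<r_1\}}.
\]
Since $r_x=\rho$ outside $\L_N$, (\ref{blocks}) gives $I_0(f_s)\le\ip{f_s}{U_1}+C(1+D(f_s))$.

The reversed dynamics at density $\rho_1$ satisfies (\ref{orient}), so Steps 1 to 3 apply to it. At that density, (\ref{blocks}) gives $\ip f{U_1}\le C(I(f)+1+D(f))$. Hence any of its tilts, of entropy $H'$, satisfies $t\ip{\bar f}{U_1}\le C(t+H')$. Apply this to the $\e\Pi_NU_1$-tilt. By (\ref{gibbs}), $H'\le C\e(t+H')$. So for a small fixed $\e$,
\[
\log E_N\exp\Big(\e\int_0^t\Pi_NU_1(\eta_s)\,ds\Big)\le Ct .
\]
The left side is unchanged by time reversal. By coupling, it decreases when the density increases. So this bound also holds for our process at density $\rho$. The entropy inequality now gives $\int_0^t\ip{f_s}{U_1}ds\le C(t+H)$, and we conclude by (\ref{I}).
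\qed

\subsection{A superexponential estimate.}

\begin{lemma}\label{rare}
Let $\e,K,C_0>0$ and $0<\d<\rho/2$. For $T\ge1$, let $\B_T$ be a decreasing event depending on $\L_{C_0T}$, with $\nu_{\rho-2\d}(\B_T)\le4e^{-\e T}$. Then there is a finite set ${\mathcal T}$ such that $V=\prod_{T\in\mathcal T}1_{\B_T}$ satisfies
\[
E_N\exp\Big(K\int_0^tV(\eta_s)\,ds\Big)\le e^t\qquad\text{for all $t$ and all large }N.
\]
\end{lemma}

\proofof{Lemma~\ref{rare}}
For any choice of $\mathcal T$, the $KV$-tilt has $H\le Kt$. By Lemma~\ref{flux}, $D(\bar f)\le C$ and $\Ent(\Pi_R\bar f)\le CR$, with $C$ independent of $\mathcal T$. Let $m=\bar f\nu$. By (\ref{gibbs}), we need $m(V)\le1/K$.

We show that there is $\beta>0$ with the following property. If $T$ is large, and the bonds in $\L_{T/\beta}\setminus\L_{\beta T}$ contribute at most $\beta$ to $D(\bar f)$, then $m(\B_T)\le1/K$. It then suffices to let $\mathcal T$ consist of more than $C/\beta$ large scales with disjoint annuli.

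\step1 Tile $\ZZ^d$ by cubes of side $\ell=\lfloor T^{1/3}\rfloor$, indexed by $j\in\ZZ^d$. Let $\rho-\alpha_j$ be the empirical density of cube $j$. Let $n_R$ count the cubes in $\L_R$ with $\alpha_j>\d/2$. Under $\nu$, these events are independent and have probability at most $e^{-c\ell^d}$. So the entropy inequality gives
\begin{equation}\label{count}
\ell^d\,m(n_R)\le CR\qquad(\beta T\le R\le T/\beta).
\end{equation}

Let $j,j'$ be adjacent cubes, and let $D^{jj'}$ be the part of $D(\bar f)$ carried by their union. Pair their sites by translation, and symmetrize $m$ over the exchanges of these pairs. By the tensorized two-point logarithmic Sobolev inequality and the moving particle bound, the entropy of $m$ relative to the symmetrized law is at most $C\ell^2D^{jj'}$. Under the symmetrized law, $\exp(\ell^d(\alpha_j-\alpha_{j'})^2/4)$ has mean at most $2$. Hence
\begin{equation}\label{adjacent}
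m\Big(\big[\ell^d(\alpha_j-\alpha_{j'})^2-8d\log T\big]^+\Big)\le C(\ell^2D^{jj'}+T^{-2d}).
\end{equation}

Let $\chi_j\in[0,1]$ equal $1$ on the cubes meeting $\L_{C_0T}\setminus\L_{3\beta T}$, and vanish on those not contained in $\L_{2C_0T}\setminus\L_{2\beta T}$, with increments at most $C\ell/(\beta T)$. Put $y_j=\chi_j\min(\d/2,(\alpha_j-\d/2)^+)$. Its support has at most $n_{2C_0T}$ points. By (\ref{count}) and (\ref{adjacent}),
\[
m\Big(\sum|\nabla y|^2\Big)\le C\beta+o(1)+\frac{CT}{\ell^d}
\Big(\frac{\log T}{\ell^d}+\frac{\ell^2}{\beta^2T^2}\Big)=C\beta+o(1).
\]
On each two-dimensional slice we have the Sobolev inequality $\sum y^2\le(\sum|\nabla y|)^2$. By the Cauchy--Schwarz inequality, it follows that
\[
\#\{j:y_j=\d/2\}\le C\,n_{2C_0T}\sum|\nabla y|^2 .
\]

For $\e'>0$, let $G$ be the event that the cubes which meet $\L_{C_0T}$ and have $\alpha_j>\d$ have total volume at most $\e'T$. This volume is at most $\ell^dn_{4\beta T}+C\ell^dn_{2C_0T}\sum|\nabla y|^2$. Apply Markov's inequality to each of these three random variables. We get $m(G^c)\le1/(2K)$ for $\beta$ small and $T$ large.

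\step2 Let $\tilde m$ be $m$ symmetrized over the permutations within each cube meeting $\L_{C_0T}$. Lee and Yau \cite{ly} prove that for the uniform law on configurations of $n$ sites with a given number of particles,
\[
\Ent(f)\le C\,\frac{\log n}n\sum_{x,y}D_{x,y}(f).
\]
By tensorization and the moving particle bound, $H(m|\tilde m)\le C\ell^2\log\ell=o(T)$.

Given the particle numbers $(k_j)$ in the cubes, the probability of $\B_T$ is the same under $\tilde m$ and under $\nu_{\rho-2\d}$, and it decreases in $(k_j)$. Suppose that $(k_j)$ is compatible with $G$. Under $\nu_{\rho-2\d}$, all particle numbers are then below $(k_j)$ with probability at least $\frac12(1-\rho)^{\e'T}$. Hence, for $\e'$ small,
\[
\tilde m(\B_T\cap G)\le8(1-\rho)^{-\e'T}e^{-\e T}\le e^{-\e T/2}.
\]
By the entropy inequality, $m(\B_T\cap G)\to0$ as $T\to\infty$.
\qed

\subsection{A weighted $L^2$ estimate.}

We conjugate $\LL$ by an exponential weight, as in the method of Combes and Thomas \cite{ct}. We work in the orthonormal basis used for exclusion in \cite{lay}:
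\[
\xi_\Theta=\prod_{x\in\Theta}\xi_x,\qquad\xi_x=\frac{\eta_x-\rho}{\sqrt\chi},\qquad\chi=\rho(1-\rho),
\]
where $\Theta\subset\ZZ^d$ is finite. Write $\hat g(\Theta)=\ip g{\xi_\Theta}$. Our weight depends only on the extreme points of $\Theta$.

The linear forms $\sigma_j(x)=x_1+x_j+\sum_ix_i$, $j\le d$, are independent and satisfy $\sigma_j(e_1)\ge\sigma_j(e_i)\ge1$. For $R>0$, let $B$ be the finite set $\{x:|\sigma_j(x)|\le R\text{ for all }j\}$. Define $W\xi_\Theta=e^{w(\Theta)}\xi_\Theta$, where $w(\emptyset)=0$ and
\[
w(\Theta)=\e_+\sum_j\big(\max_\Theta\sigma_j-R\big)^+-\e_-\sum_j\big(-R-\min_\Theta\sigma_j\big)^+ .
\]
Note that $W$ acts only on the sites outside $B$. Let $\D(g)$ be the part of the Dirichlet form $-\ip g{\LL g}$ carried by the bonds not contained in $B$.

\begin{lemma}\label{edge}
There are $\e_0,\kappa>0$, independent of $R$ and valid for all densities near $\rho$, such that for $\e_\pm\in[\e_0,2\e_0]$ and all real local $g$,
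\[
\ip g{(W\LL W^{-1}-\LL)g}\le\D(g)-\kappa\|g-\Pi_Bg\|_2^2 .
\]
\end{lemma}

\proofof{Lemma~\ref{edge}}
Let $s_i=(p_i+q_i)/2$ and $a_i=(p_i-q_i)/2$. Unless stated otherwise, sums run over the triples $(i,x,\Theta)$, where $\Theta$ contains neither $x$ nor $y=x+e_i$. We write $g_1,g_2,g_3$ for the values of $\hat g$ at $\Theta\cup\{x\}$, $\Theta\cup\{y\}$ and $\Theta\cup\{x,y\}$.

Define a one-site operator by $O_x1=0$ and $O_x\xi_x=2\sqrt\chi+(1-2\rho)\xi_x$. Add the telescoping term $a_i(O_x-O_y)$ to the generator of each bond, and evaluate on $1,\xi_x,\xi_y,\xi_x\xi_y$. This gives
\begin{align*}
\ip f{\LL g}=\sum\Big\{&-s_i(f_1-f_2)(g_1-g_2)+a_i(1-2\rho)(f_1g_2-f_2g_1)\\
&+2a_i\sqrt\chi\,\big[f_3(g_1-g_2)-g_3(f_1-f_2)\big]\Big\}.
\end{align*}
Write $w(\Theta\cup\{y\})-w(\Theta\cup\{x\})=\alpha=\alpha_++\alpha_-$, where $\alpha_+$ comes from the maxima and $\alpha_-$ from the minima. We have $0\le\alpha_\pm\le C\e_0$, and $\alpha=0$ if $x,y\in B$. The left side in the lemma equals
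\begin{align*}
\sum\Big\{&2s_i(\cosh\alpha-1)g_1g_2-2a_i(1-2\rho)g_1g_2\sinh\alpha\\
&+4a_i\sqrt\chi\,g_3(g_1\sinh\alpha_++g_2\sinh\alpha_-)\Big\}.
\end{align*}

Let $G_i$ be the sum of $\alpha_+g_1^2+\alpha_-g_2^2$ over the triples with direction $i$. Its first part equals
\[
\e_+\sum_\Theta\hat g(\Theta)^2\sum_{x\in\Theta}\sum_j
\Big(\sigma_j(x)+\sigma_j(e_i)-\max\big(R,\max_\Theta\sigma_j\big)\Big)^+ ,
\]
and its second part has the symmetric expression. Hence
\[
G_i\le G_1,\qquad G_1\ge\e_0\|g-\Pi_Bg\|_2^2 .
\]
Now use $2g_1g_2=g_1^2+g_2^2-(g_1-g_2)^2$, the signs (\ref{orient}), Young's inequality on the last term, and
\[
\alpha(g_1^2+g_2^2)\le3(\alpha_+g_1^2+\alpha_-g_2^2)+2\alpha(g_1-g_2)^2 .
\]
For $\e_0$ small, the left side in the lemma is then at most
\begin{equation}\label{gain}
-cG_1+C\e_0\D(g)+C\e_0\sum_{\alpha>0}g_3^2 .
\end{equation}

It remains to bound the last sum. Fix $i$ and $j$, and consider the triples for which the $j$-th maximum contributes to $\alpha$. Then $y$ is the unique maximizer of $\sigma_j$ on $\Theta\cup\{x,y\}$, and $\sigma_j(y)>R$. Let $\Theta_n=\Theta\cup\{x,y+ne_i\}$ for $n\ge0$. This set determines $(x,\Theta,n)$: its maximizer is $y+ne_i$, and $x$ is the next point of the set on the same line. For any $k\ge1$,
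\[
g_3^2\le\frac2k\sum_{n<k}\hat g(\Theta_n)^2+2k\sum_{n<k}\big(\hat g(\Theta_{n+1})-\hat g(\Theta_n)\big)^2 .
\]
For the minima, we move $x$ backwards instead. Summing, we obtain
\[
\sum_{\alpha>0}g_3^2\le\frac Ck\|g-\Pi_Bg\|_2^2+Ck\,\D(g).
\]
We insert this in (\ref{gain}), and choose $k$ large and then $\e_0$ small.
\qed

\subsection{The cut estimate.}

\proofof{Proposition~\ref{cut} for $d\ge2$}
We may assume that $\ph$ vanishes on $\A$ and that $r$ is large. We do not yet know that $\l(\cdot)$ is continuous, so we set $\l_-=\lim_{\rho'\uparrow\rho}\l(\rho')\le\l$. Take $\kappa$ from Lemma~\ref{edge}, and choose $J\ge2$ with
\begin{equation}\label{J}
-\kappa(1-1/J)+(\l+\kappa+1)/J\le-\kappa/2 .
\end{equation}
Let $\e=\kappa/12$. Choose $\d$ small, so that $\l(\rho-3\d)\ge\l_--\e$, and so that (\ref{orient}) and Lemma~\ref{edge} hold on $[\rho-\d,\rho]$. In Steps 1 to 3, the reference measure may have any density in this interval, and the constants are uniform. The symbol $\l$ always stands for $\l(\rho)$.

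\step1 We build local supersolutions. By finite speed of propagation, there is $C_0$ such that erasing the particles outside $\L_{C_0T}$ changes $\bar S_T1$ and $\bar S_T^*1$ by at most $e^{-\l T}$, for $T\ge1$. Let $\B_T$ be the event that, after this erasure, one of these two functions exceeds $e^{-(\l_--2\e)T}$. It is decreasing. By (\ref{super}) and Markov's inequality, $\nu_{\rho-3\d}(\B_T)\le4e^{-\e T}$.

Apply Lemma~\ref{rare} at density $\rho-\d$. We obtain $\mathcal T$ and $V$ with
\begin{equation}\label{moment}
E_N\exp\Big(J\l\int_0^tV(\eta_s)\,ds\Big)\le e^t .
\end{equation}
By coupling, this also holds at all higher densities.

The quantity
\[
v_t(\eta)=E_\eta\Big[\exp\Big((\l_--2\e)t-\l\int_0^tV(\eta_s)\,ds\Big);\tau>t\Big]
\]
is bounded in $t$ and $\eta$. Indeed, the exponent does not increase while $V=1$. When $V=0$, the configuration is outside $\B_T$ for some $T\in\mathcal T$, and the next $T$ units of time contribute a factor of mean at most one. Iterating with the strong Markov property gives $v_t\le\exp(\l\max\mathcal T)$.

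So $u_0=\int_0^\infty e^{-\e t}v_t\,dt$ is continuous and bounded below on $\A^c$, where it solves $(\bar\LL+\l_--3\e-\l V)u_0=-1$. Local functions form a core. Hence there are local functions $u$ and $h$, positive on $\A^c$ and zero on $\A$, such that
\begin{equation}\label{supersol}
(\bar\LL+\l_--3\e-\l V)u\le0,\qquad(\bar\LL^*+\l_--3\e-\l V)h\le0 .
\end{equation}
Choose $R$ so that $B$ contains the supports of $\A,\ph,V,u,h$ and their neighbours.

\step2 Let $\tilde S_t=\exp(t(\bar\LL-\kappa\Pi_B))$ and $\gamma=\l_-+\kappa/4$. Let $\tilde X$ be any product of operators $\tilde S$, of total duration $t$, and of cuts $\Pi_r$. We show that if $\psi,\psi'$ depend on $B$, vanish on $\A$ and are bounded by one, then
\begin{equation}\label{irred}
|\ip{\psi'}{\tilde S_t\psi}|\le Ce^{-\gamma t},\qquad
|\ip{\psi'}{\tilde X(1-\Pi_r)\tilde S_s\psi}|\le Ce^{-cr}e^{-\gamma(t+s)} .
\end{equation}
We work in $\L_N$, with bounds uniform in $N$. For complex $z$, consider the matrix
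\[
M_z=\bar\LL_N+\l_--3\e+(z-1)\l V-\kappa\Pi_B .
\]
Let $F(z)$ be the second scalar product in (\ref{irred}), with $M_z$ as the generator of each factor $\tilde S$. It is analytic and bounded in the strip $0\le{\rm Re}\,z\le J$.

First let ${\rm Re}\,z=0$. For $f$ vanishing on $\A$, set $g=\sqrt{h/u}\;Wf$ and $\|f\|_W=\|g\|_2$. Write $Wf=u\phi$, and let $c(\eta,\eta')$ be the jump rates. Then
\begin{align*}
2\,{\rm Re}\,\ip{h\phi}{\LL(u\phi)}={}&\int|\phi|^2(h\LL u+u\LL^*h)\,d\nu\\
&-\int\sum_{\eta'}h(\eta)c(\eta,\eta')u(\eta')|\phi(\eta')-\phi(\eta)|^2d\nu .
\end{align*}
The bonds not contained in $B$ leave $u$ and $h$ unchanged, so the last integral is at least $2\D(g)$. By (\ref{supersol}),
\[
{\rm Re}\,\big\langle\tfrac hu\,Wf,\ (\LL+\l_--3\e-\l V)Wf\big\rangle\le-\D(g).
\]
The operator $W\LL W^{-1}-\LL$ involves only those bonds, so it commutes with $\sqrt{h/u}$. Add Lemma~\ref{edge}, applied to the real and imaginary parts of $g$, and the term $-\kappa\|\Pi_Bg\|_2^2$. We find
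\[
{\rm Re}\,\big\langle\tfrac hu\,Wf,\ WM_zf\big\rangle\le-\kappa\|f\|_W^2,
\qquad\text{so that}\quad\|e^{tM_z}\|_W\le e^{-\kappa t}.
\]

Also, $\Pi_r$ is a contraction in this norm. Let $W$ correspond to $(\e_+,\e_-)=(2\e_0,\e_0)$, and $W'$ to $(\e_0,2\e_0)$. If $\Theta\not\subset\L_r$, then $w(\Theta)-w'(\Theta)\ge cr-C$. Thus
\[
\|(1-\Pi_r)f\|_{W'}\le Ce^{-cr}\|f\|_W .
\]
Since $W$ and $W'$ fix $\psi$ and $\psi'$, we conclude that $|F(z)|\le Ce^{-cr}e^{-\kappa(t+s)}$.

Now let ${\rm Re}\,z=J$. Expand in powers of $\kappa\Pi_B$, take absolute values in the Feynman--Kac formula, and erase all cuts by (\ref{fkg}). This is allowed because $V$ is decreasing. By (\ref{moment}), $|F(z)|\le2e^{(\l+\kappa+1)(t+s)}$.

The three lines theorem and (\ref{J}) give $|F(1)|\le Ce^{-cr/2}e^{-\kappa(t+s)/2}$. Since $\l_--3\e+\kappa/2=\gamma$, this is the second bound in (\ref{irred}). The first is proved in the same way.

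\step3 Let $X$ be a product of operators $\bar S$, of total duration $t$, and of cuts $\Pi_r$. Use subscripts to denote the part of a product in a time interval. Duhamel's formula gives
\[
X=\tilde X+\kappa\int_0^tX_{[0,t']}\Pi_B\tilde X_{[t',t]}\,dt',\qquad
\bar S_s=\tilde S_s+\kappa\int_0^s\tilde S_{s-s'}\Pi_B\bar S_{s'}\,ds' .
\]
Since $B$ is finite, $\|\Pi_BX_{[0,t']}^*1\|_\infty\le CZ_{t'}$ and $\|\Pi_B\bar S_{s'}\ph\|_\infty\le CZ_{s'}$. Define
\[
Y_t=e^{-\gamma t}+\int_0^te^{-\gamma(t-s)}Z_s\,ds .
\]
Then (\ref{irred}) yields
\begin{equation}\label{renewal}
Z_{t+s}\le CY_tY_s,\qquad|\ip1{X(1-\Pi_r)\bar S_s\ph}|\le Ce^{-cr}Y_tY_s .
\end{equation}

\step4 We show that $\l_-=\l$. By the first bound in (\ref{renewal}),
\[
Y_{t+s}\le y_sY_t,\qquad\text{where}\quad
y_s=e^{-\gamma s}+C\int_0^se^{-\gamma(s-s')}Y_{s'}\,ds' .
\]
Hence $\l(\rho')\ge-s^{-1}\log y_s(\rho')$ for $\rho'\in[\rho-\d,\rho]$. For fixed $s$, $y_s$ is continuous in the density. Letting $\rho'\uparrow\rho$ and then $s\to\infty$, we get $\l_-\ge\min(\gamma,\l)$. Since $\gamma>\l_-$, it follows that $\l_-=\l$.

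Thus $\gamma>\l$. At density $\rho$, (\ref{super}) gives $Z_s\le Z_t/Z_{t-s}$, and therefore $Y_t\le CZ_t$. The second bound in (\ref{renewal}) is then at most $Ce^{-cr}Z_{t+s}$. Inserting the $k$ cuts one at a time, from the earliest to the latest, completes the proof.
\qed

\section{Example.}\label{example}

Take $d=1$, $p=1$, $q=0$, and let $\A$ be the event that the origin is occupied. This case is solved in \cite{ac}: one has $Z_t=(1-\rho)e^{-\rho t}$, and $\mu_\rho$ is Bernoulli on the negative sites and empty elsewhere. So $\mu_\rho$ is singular with respect to $\nu_\rho$, whereas each $T_t(\nu_\rho)$ is absolutely continuous. The weak convergence in Theorem~\ref{main} therefore cannot be replaced in general by convergence in total variation.

In this example the Yaglom limit exists at every density. For a general $\A$, we leave open the cases $d=1$, $\rho\ge1/2$ and $d\ge2$, $\rho=1/2$. In the first, domination by $\nu_\rho$ no longer fixes the direction in which discrepancies move, as Lemma~\ref{drift} requires. In the second, the negative terms in Lemmas~\ref{flux} and~\ref{edge} degenerate.

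\end{document}
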